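\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\usepackage{xspace}
\usepackage{tikz}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\Set}[1]{\mathcal{S}_{#1}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\mbar}{\overline{m}}
\newcommand{\Op}[1]{\textnormal{\textsc{#1}}\xspace}
\newcommand{\Insert}{\Op{Insert}}
\newcommand{\Delete}{\Op{Delete}}
\newcommand{\Search}{\Op{Search}}
\newcommand{\Range}{\Op{Range}}
\newcommand{\OpenP}{\Op{Open}}
\newcommand{\CloseP}{\Op{Close}}
\newcommand{\Apply}{\Op{Apply}}

\title{Buffered Partially-Persistent Search Trees by Partial Rebuilding}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{B-tree, buffered updates, partial persistence, partial rebuilding, external memory}
\ccsdesc{Theory of computation~Data structures design and analysis}

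\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Brodal, Rysgaard, and Svenning
[ESA 2025] that partial persistence can be had at the amortized cost of a
$B^\eps$-tree. For $0<\eps<1$, block size $B$, and memory size $M\ge 2B$, an
update takes $\Oh{\frac{1}{\eps B^{1-\eps}}\log_B N_v}$ I/Os, and a successor
or range query with $K$ results takes $\Oh{\frac1\eps\log_B N_v+K/B}$ I/Os,
where $N_v$ is the size of the version accessed. The space is linear in the
number of updates.
In our tree, each node counts the updates passing through it, and at fixed
counts builds a new subtree over its leaves and keeps the old one. This one rule
gives both balance and persistence. Since the rule needs no feedback from below,
buffers merely delay the work and do not affect the tree that is built.
Internal nodes are never split or merged, no paths are copied, and the analysis
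needs no potential function.
\end{abstract}

% --------------------------------------------------------------------
\section{Introduction}
% --------------------------------------------------------------------

An ordered set of $N$ values on a disk with block size $B$ is traditionally kept
in a B-tree~\cite{BM72}, where an update or a search costs $\Oh{\log_B N}$ I/Os.
The $B^\eps$-tree of Brodal and Fagerberg~\cite{BF03} lets updates descend in
batches. It thereby lowers their amortized cost to
$\Oh{\frac{1}{\eps B^{1-\eps}}\log_B N}$ I/Os, while searches become slower by a
factor of $\Oh{1/\eps}$.

Both trees forget their past. A \emph{partially-persistent} structure~\cite{DSST89}
also answers queries about earlier states of the set. B-trees with this ability
have been known since the 1990s~\cite{BGOSW96}, but the bounds of the
$B^\eps$-tree were matched only in 2025, by Brodal, Rysgaard, and
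Svenning~\cite{BRS25}. The obstacle is that a persistent tree changes shape in
response to what happens at its leaves, and with buffers the leaves are out of
date.

In this paper, we reprove their theorem with a tree that is reshaped from above,
on a fixed schedule. The tree can be defined and proved correct without buffers,
and the buffers are added afterwards.

\subsection{The External-Memory Model}

We work in the model of Aggarwal and Vitter~\cite{AV88}. An I/O moves a block of
$B\ge2$ words between the disk and an internal memory of $M\ge 2B$ words, and
computation in internal memory is free. A word holds a value, a version number,
or a pointer. Values can only be compared and copied.

We describe our structure for an internal memory of $cB$ words, where $c$ is an
absolute constant. This is no restriction. If $B\ge 2c$, we run it with block
size $\lfloor B/c\rfloor$, so that it fits in one block of internal memory and
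leaves the other for transfers. If $B<2c$, it works on $\Oh{1}$ words at a time,
and we simulate its memory on disk with $\Oh{1}$ I/Os per step. In both cases the
bounds change by an absolute constant factor.

\subsection{Interface of a Partially-Persistent Search Tree}

Let $\Set{v}$ be the set after $v$ updates, called \emph{version} $v$, and let
$N_v=|\Set{v}|$. We start from $\Set{0}=\emptyset$.

\begin{description}
\item[$\Insert(x)$, $\Delete(x)$] Add $x$ to, or remove $x$ from, the newest
  version. The result is the next version, whose number is returned. This also
  holds when the set does not change.
\item[$\Search(v,x)$] Return the smallest $y\in\Set{v}$ with $y\ge x$, if there is one.
\item[$\Range(v,x,y)$] List $\Set{v}\cap[x,y]$ in sorted order. We write $K$ for
  its size.
\end{description}

\subsection{Previous Work}

\begin{table}[t]
\centering
\caption{I/O bounds for search trees that use linear space and assume only
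$M=\Omega(B)$. Amortized bounds are marked ``am.''}
\label{tab:results}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
 & Range Query & Update\\ \hline
\textbf{Ephemeral}\\
B-tree~\cite{BM72} & $\Oh{\log_B N+K/B}$ & $\Oh{\log_B N}$\\
$B^\eps$-tree~\cite{BF03} & $\Oh{\frac1\eps\log_B N+K/B}$ am.
  & $\Oh{\frac{1}{\eps B^{1-\eps}}\log_B N}$ am.\\[1ex] \hline
\textbf{Partially Persistent}\\
Persistent B-trees~\cite{ADT03,BGOSW96} & $\Oh{\log_B N_v+K/B}$ & $\Oh{\log_B N_v}$\\
\cite{BRS25} and \emph{this paper} & $\Oh{\frac1\eps\log_B N_v+K/B}$ am.
  & $\Oh{\frac{1}{\eps B^{1-\eps}}\log_B N_v}$ am.\\[1ex] \hline
\end{tabular}
\end{table}

Table~\ref{tab:results} collects the relevant bounds. Driscoll, Sarnak, Sleator,
and Tarjan~\cite{DSST89} showed how to make linked structures persistent in
internal memory. In the multiversion B-tree of Becker et al.~\cite{BGOSW96}, an
exhausted node is frozen and its surviving entries, possibly with those of a
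sibling, are copied to new nodes; see also~\cite{ADT03}. Davoodi, Fineman,
Iacono, and \"Ozkan~\cite{DFIO14} make an array persistent, in superlinear space,
by a recursive subdivision of the address--time plane in which a full subtree is
closed and a fresh one is placed on top of it.

Buffering goes back to the buffer tree of Arge~\cite{Arge03}. Achakeev and
Seeger~\cite{AS13} combined it with weight balancing to bulk load multiversion
B-trees. Twigg~\cite{Twigg17} described a persistent index with buffered updates,
whose query bound is an average over disjoint ranges.

The closest work is that of Brodal, Rysgaard, and Svenning~\cite{BRS25}, which
contains the only proof of Theorem~\ref{thm:main} that we know of. They tile the
value--version plane with rectangles and keep a $B^\eps$-tree over the topmost
ones. When a rectangle fills up, they pull its pending updates out of the tree,
replace it, and repair the tree bottom-up by splitting nodes with their buffers
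and removing childless paths. Old trees are preserved by path copying. A weight
argument bounds the height, and a potential function bounds the cost of moving
updates.

\subsection{Contribution}

We give a new, self-contained proof of the main theorem of~\cite{BRS25}.

\begin{theorem}[Brodal, Rysgaard, and Svenning~\cite{BRS25}]
\label{thm:main}
Let $0<\eps<1$ and $M\ge2B$. There is a deterministic partially-persistent search
tree, for values from any totally ordered universe, with the following amortized
costs at version~$v$:
$\Oh{\frac{1}{\eps B^{1-\eps}}\log_B N_v}$ I/Os for \Insert and \Delete,
$\Oh{\frac1\eps\log_B N_v}$ I/Os for \Search, and
$\Oh{\frac1\eps\log_B N_v+K/B}$ I/Os for \Range.
After $U$ updates it occupies $\Oh{1+U/B}$ blocks.
\end{theorem}

The hidden constants do not depend on $\eps$, $B$, or $M$. As usual,
$\frac1\eps\log_B N_v$ is read as $1$ when it is smaller than that.

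From~\cite{BRS25} we keep the form of the leaves: sorted logs whose size is $B$
times the height of the tree, replaced according to size thresholds in the manner
of~\cite{BGOSW96}. We also keep the table of roots and the use of global
rebuilding. The repair of the tree, path copying, the weight argument, the pulling
of pending updates, and the potential function all disappear. In their place we
use the classical technique of partial rebuilding~\cite{Overmars83}. Our
contribution is to see that one rebuilding schedule provides balance and
persistence, is unaffected by buffers, and fits in linear space.

\subparagraph*{Outline of Data Structure}

Let a node divide $n$ values evenly among $\Delta\approx B^\eps$ children. For the
next $n/(2\Delta)$ updates, every child keeps $\Theta(n/\Delta)$ values, wherever
these updates go. The node therefore only has to count. When the count is reached,
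it builds a new set of children, and the old ones remain as the record of the
versions they served. Rebuilding costs $\Oh{n/B}$ I/Os, or $\Oh{\Delta/B}$ per
update, which is what a $B^\eps$-tree pays per level anyway.

Copying the values at every rebuild would take too much space. The new subtree
therefore reuses the old leaves, and a leaf is replaced only after many updates
to it or to a neighbor. The leaves are large enough that all internal nodes ever
built fit in linear space.

% --------------------------------------------------------------------
\section{The Buffered Persistent Data Structure}
% --------------------------------------------------------------------

Sections~\ref{sec:partition}--\ref{sec:sizes} define the structure without
buffers and establish its shape. Section~\ref{sec:buffers} adds the buffers, and
Sections~\ref{sec:buffers}--\ref{sec:global} count I/Os and space. Let
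\[
  \Delta=20\lceil B^{\eps}\rceil, \qquad F=\lceil B^{1-\eps}\rceil,
  \qquad\text{so that}\qquad 20B\le \Delta F\le 80B .
\]
To \emph{cut a list by $k$}, where the list has at least $k$ items, is to divide
it into consecutive pieces of $k$ items and add the remainder to the last piece.
Every piece then has at least $k$ and fewer than $2k$ items.

\subsection{Partitioning the Plane into Leaves and Phases}
\label{sec:partition}

The updates are divided into \emph{epochs}, each with its own tree. For an epoch
that starts from version $\vbar$, let $\Nbar=N_{\vbar}$ and
\[
  H=1+\left\lfloor\log_\Delta\left(1+\Nbar/B\right)\right\rfloor,\qquad
  R=BH,\qquad
  \mbar=20+\left\lfloor \Nbar/(4R)\right\rfloor .
\]
The epoch lasts for $\mbar R$ updates. To avoid special cases for small sets, we
add to the set $80R$ \emph{dummy} values that are larger than all real values and
are never updated. Until Section~\ref{sec:global} we consider a single epoch.

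\subparagraph*{Leaves.}
A leaf has height $0$ and a fixed half-open interval of values. It is created with
the values that the set has in this interval at the time, and later receives
updates to the interval, each tagged with its version. Its \emph{log} holds the
initial values, written as insertions at version~$0$, and the received updates,
sorted by value and then by version. A single scan of the log yields the values
of the leaf at version~$v$ in sorted order: they are those whose last entry with
version at most $v$ is an insertion. The \emph{weight} of a leaf is its number of
values after all the updates it has received. A leaf is \emph{worn} once it has
received $R$ updates.

To \emph{make leaves} from a sorted list of at least $4R$ values in an interval,
we cut the list by $4R$ and divide the interval at the first value of each piece
but the first. Thus a new leaf has weight at least $4R$ and less than $8R$.

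\subparagraph*{Nodes.}
A node has a height $h\ge1$, a fixed interval, and a list of \emph{phases}.
A phase stores its starting version, a counter, and its own list of children.
These have height $h-1$, and their intervals partition the interval of the node.
Only the latest phase receives updates. In the value--version plane, the phases
slice the rectangle of a node horizontally, and the children slice each phase
vertically; see Figure~\ref{fig:phases}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
  \draw[-latex] (-0.4,0) -- (-0.4,3.2);
  \node[rotate=90] at (-0.7,1.6) {\small version};
  \draw[very thick] (0,3.2) -- (0,0) -- (5,0) -- (5,3.2);
  \foreach \y in {1.1,2.2} \draw[very thick] (0,\y) -- (5,\y);
  \foreach \x in {1.25,2.5,3.75} \draw (\x,0) -- (\x,1.1);
  \foreach \x in {0.9,1.9,2.8,3.9} \draw (\x,1.1) -- (\x,2.2);
  \foreach \x in {1.5,2.7,3.7} \draw (\x,2.2) -- (\x,3.2);
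  \node at (2.5,-0.35) {\small value};
  \begin{scope}[xshift=6.3cm]
    \fill[gray!20] (3.75,0) rectangle (5,3.2);
    \draw[very thick] (0,3.2) -- (0,0) -- (5,0) -- (5,3.2);
    \foreach \y in {1.1,2.2} \draw[dashed] (0,\y) -- (5,\y);
    \draw (1.25,0) -- (1.25,2.2) (2.5,0) -- (2.5,1.1) (3.75,0) -- (3.75,3.2)
          (2.1,1.1) -- (2.1,3.2) (2.9,1.1) -- (2.9,3.2);
    \draw[thick] (1.25,1.1) -- (3.75,1.1) (0,2.2) -- (2.1,2.2);
    \node at (2.5,-0.35) {\small value};
  \end{scope}
\end{tikzpicture}
\caption{(Left) Three phases of a node of height $h>1$. Each phase has new
children, which are subdivided in the same way. (Right) Three phases of a node of
height~$1$. Leaves are handed on from phase to phase, like the gray one, unless
they take part in a renewal.}
\label{fig:phases}
\end{figure}

\subsection{Handling Updates}
\label{sec:updates}

The tree is maintained by three procedures. In each, $u$ is a node of height $h$.

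\begin{description}
\item[$\OpenP(u,L,v)$]
  Here $L$ is a list of leaves that partition the interval of $u$, from left to
  right. Add to $u$ a phase with starting version $v$. If $h=1$, its children are
  the leaves in $L$. Otherwise cut $L$ by $\Delta^{h-1}$, and for each piece $L'$
  create a child $u'$ covering $L'$ and call $\OpenP(u',L',v)$.
\item[$\CloseP(u)$]
  If $h>1$, call \CloseP on the children of the latest phase and return the
  concatenation of the results. If $h=1$, let $L$ be the list of these children.
  While $L$ contains a worn leaf, \emph{renew} it: take the current values of this
  leaf and of one neighbor in $L$, make leaves from them, and put these in place
  of the two. Return $L$.
\item[$\Apply(u,e)$]
  Hand the update $e$, of version $v$, to the child in the latest phase whose
  interval contains its value. A leaf adds $e$ to its log, and a node runs \Apply.
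  Then, if the phase has handed on $R\Delta^{h-1}$ updates, \emph{restart} $u$ by
  calling $\OpenP(u,\CloseP(u),v)$.
\end{description}

The epoch begins by making leaves from $\Set{\vbar}$ and the dummies, over the
whole value axis. This gives $\mbar$ leaves. We create a root of the height $h$
for which $20\Delta^{h-1}\le\mbar<20\Delta^h$, and call \OpenP on the root, these
leaves, and $\vbar$. Since $\Delta^{h-1}\le\mbar/20\le1+\Nbar/B$, we have
$h\le H$. Each update is then given to the root by \Apply.

Old phases and replaced leaves are never erased. Let $T_v$ be the tree formed by
the latest phases just after update $v$ has been processed. A table indexed by $v$
points to its root. We can traverse $T_v$ at any later time by choosing, in each
node, the last phase with starting version at most~$v$. The leaves of $T_v$
partition the value axis, and their values at version $v$ are $\Set{v}$ and the
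dummies.

\subsection{Bounding the Sizes}
\label{sec:sizes}

The \emph{leaves of a node} are the leaves in its interval that have not yet been
replaced. We use this term from the creation of the node until the phase of its
parent has been closed or, for the root, until the epoch is over.

\begin{lemma}
\label{lem:sizes}
The three procedures are well defined, and the following hold.
\begin{enumerate}
\item A leaf receives fewer than $2R$ updates, and its weight stays strictly
  between $2R$ and $10R$.
\item A node of height $h$ is created with $m$ leaves, where
  $20\Delta^{h-1}\le m<20\Delta^h$, and it receives at most $mR$ updates.
\item This node always has more than $m/10$ and fewer than $6m$ leaves.
\end{enumerate}
In particular, a node has $\Oh{\Delta}$ phases, and a phase has $\Oh{\Delta}$ children.
\end{lemma}

\begin{proof}
We use induction over the steps of the execution.

(1) No list passed to \OpenP contains a worn leaf. So a leaf has received fewer
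than $R$ updates whenever it becomes the child of a phase, and that phase hands on
at most $R$ more. Its weight starts in $[4R,8R)$ and changes by at most one per
update.

(2) For the root this holds by definition. Any other node has
$\Delta^h\le m<2\Delta^h$, which suffices as $\Delta\ge20$. It receives updates
from just one phase of its parent, hence at most $R\Delta^h\le mR$ of them.

(3) By (1), the total weight of the leaves of the node starts strictly between
$2mR$ and $10mR$. Renewals do not change it, so by (2) it stays strictly between
$mR$ and $11mR$. By (1) again, the number of leaves is above $m/10$ and below
$11m/2$.

Since $m/10\ge2\Delta^{h-1}$, the list in \OpenP is long enough to be cut, and a
worn leaf in \CloseP has a neighbor. The two have total weight between $4R$ and
$20R$, so they yield one to four new leaves. New leaves are not worn, so the loop
ends. Finally, a node has at most $1+m/\Delta^{h-1}$ phases, each with at most
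$6m/\Delta^{h-1}$ children, and $m/\Delta^{h-1}<20\Delta$.
\end{proof}

\subsection{Flushing Buffers}
\label{sec:buffers}

We now give every phase one buffer per child. Instead of handing an update to a
child, \Apply appends it to the buffer of that child. To \emph{flush} a buffer is
to hand its updates to the child, oldest first, and empty it. A buffer is flushed
when it holds $F$ updates, and when a query passes through it. In addition,
$\CloseP(u)$ begins by flushing all buffers of the latest phase of $u$.

\begin{lemma}
\label{lem:lazy}
With buffers, every node and leaf receives the same sequence of calls, with the
same effects, as without buffers, except that a suffix of the sequence may be
outstanding.
\end{lemma}

\begin{proof}
Between opening and closing a phase, a node $u$ interacts with its children only by
handing them updates. These calls return nothing, calls to different children touch
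disjoint parts of the structure, and the time of a restart depends only on the
counter of $u$. Delaying the calls, while keeping their order for each child,
therefore changes nothing that $u$ does during the phase. Since $\CloseP(u)$ starts
by flushing, every child has received all its updates before it is closed or, if
it is a leaf, inspected or handed on. By induction on the height, $\CloseP(u)$
returns the same leaves with the same logs as without buffers, so the next phase
also starts from the same state.
\end{proof}

Hence Lemma~\ref{lem:sizes} remains valid. A node takes $\Oh{\Delta}$ words, and a
phase with its buffers takes $\Oh{\Delta F}=\Oh{B}$ words. A leaf is given
$\Oh{R/B}=\Oh{H}$ consecutive blocks. The root and its latest phase stay in internal
memory, as does the last block of the table of roots. Writing the table costs
$\Oh{1/B}$ I/Os and blocks per update.

A flush into a node costs $\Oh{1}$ I/Os: we load the node and its latest phase, run
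\Apply on the batch in internal memory, and write them back. If this triggers
another flush or a restart, we park the $\Oh{B}$ words in use on an external stack
and add these $\Oh{1}$ I/Os to the cost of the triggered operation. A flush into a
leaf costs $\Oh{H}$ I/Os: we sort the batch in internal memory and merge it into
the log. Three kinds of work are charged to the updates, even when a query happens
to trigger them.

\subparagraph*{Full Buffers.}
The flush of a full buffer is paid for by its $F$ updates. An update is flushed at
most $H-1$ times into a node and once into a leaf, so it pays $\Oh{H/F}$ I/Os.

\subparagraph*{Renewals.}
A renewal scans two logs and creates at most four leaves, using $\Oh{R/B}$ I/Os
and blocks. The worn leaf has received at least $R$ updates, and each of them pays
$\Oh{1/B}$ I/Os and blocks, once.

\subparagraph*{Restarts.}
A restarted node of height $h$ has $\Oh{\Delta^h}$ leaves before and after the
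restart, by Lemma~\ref{lem:sizes}. The recursions of \CloseP and \OpenP have at most
$H$ levels. On one level, the calls, the flushes into nodes, and the passing of
lists of leaf pointers take $\Oh{1}$ I/Os per leaf. The flushes into leaves take
$\Oh{H}$ I/Os each. So the restart costs $\Oh{H\Delta^h}$ I/Os, apart from the full
buffers, renewals, and other restarts that it triggers, which are charged on their
own. Each of the $R\Delta^{h-1}$ updates of the completed phase pays
$\Oh{H\Delta/R}=\Oh{\Delta/B}=\Oh{1/F}$ I/Os. An update is counted by one phase at
each height, so it pays $\Oh{H/F}$ I/Os in total.

\subparagraph*{Space Usage.}
The nodes of height $j$ that this restart creates have at least $\Delta^j$ leaves
each, so there are $\Oh{\Delta^{h-j}}$ of them, for $1\le j<h$. The restart thus
adds $\Oh{\Delta^{h-1}}$ nodes and phases, of $\Oh{1}$ blocks each. This is
$\Oh{1/R}$ blocks per update of the completed phase, and $\Oh{H/R}=\Oh{1/B}$ blocks
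per update over all heights. The stack has $\Oh{H}$ frames, each with $\Oh{B}$
words and lists of $\Oh{\mbar}$ pointers. It fits in a work area of
$\Oh{\mbar H}$ blocks, which we reserve at the start of the epoch.

\medskip
In total, an update pays $\Oh{H/F}$ I/Os and $\Oh{1/B}$ blocks.

\subsection{Handling Queries}
\label{sec:queries}

To find the leaf of $T_v$ whose interval contains $x$, we look up the root in the
table and descend. At each node we choose the last phase with starting version at
most $v$, choose the child whose interval contains $x$, flush the buffer of that
child, and move to it.

Each node or leaf we reach has then received all its calls up to version $v$.
This is true of the root, whose calls are not delayed. If it is true of a node,
then by Lemma~\ref{lem:lazy} the chosen phase is the one in $T_v$. Every update up to
version $v$ for the chosen child has been delivered or lies in the buffer that we
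flush, since any earlier phase sharing this child was flushed when it was closed.
We therefore reach the right leaf, and a scan gives its values at version~$v$.
There are more than $2R$ of them, by Lemma~\ref{lem:sizes}. The descent, its
flushes, and the scan cost $\Oh{H}$ I/Os. The next leaf of $T_v$ is found by a new
descent for the right endpoint of the present one.

For $\Search(v,x)$ we scan the leaf containing $x$. If it has no value $y\ge x$,
it is not the last leaf, which holds a dummy, and the answer is the smallest value
of the next leaf. A dummy answer means that there is no successor. The cost is
$\Oh{H}$ I/Os.

For $\Range(v,x,y)$ we scan, from left to right, the leaves whose intervals meet
$[x,y]$. All but the first and the last lie inside $[x,y]$ and contribute more than
$2R$ values each. So we visit at most $2+K/(2R)$ leaves, at a cost of
$\Oh{H+KH/R}=\Oh{H+K/B}$ I/Os.

\subsection{Global Rebuilding}
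\label{sec:global}

After the last update of an epoch, we call \CloseP on the root, scan the returned
leaves to obtain the current set without the dummies, and start the next epoch from
it. As for a restart, closing and scanning cost $\Oh{\mbar H}=\Oh{\mbar R/B}$ I/Os.
Marking the parameters of the next epoch by primes, its leaves, tree, and work area
take $\Oh{\mbar'R'/B}$ I/Os and blocks.

Since $\log_\Delta(1+z)\le z$ for $z\ge0$, we have $B\le R\le\Nbar+B$, and hence
$\mbar R=\Theta(\Nbar+B)$ in every epoch. As $\Nbar'\le\Nbar+\mbar R$, it follows
that $\mbar'R'=\Oh{\mbar R}$. Each of the $\mbar R$ updates of the finished epoch
thus pays $\Oh{1/B}$ I/Os and blocks. The first epoch has $H=1$ and $\mbar=20$, and
is set up with $\Oh{1}$ I/Os and blocks. The total space is therefore
$\Oh{1+U/B}$ blocks.

It remains to compare $H$ with $N_v$ for $\vbar\le v\le\vbar+\mbar R$. If
$\Nbar\ge80R$, then $\mbar R\le\Nbar/4+20R\le\Nbar/2$, so $N_v\ge\Nbar/2$.
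Otherwise $20^{H-1}\le1+\Nbar/B<1+80H$, which forces $H\le2$. In both cases
\[
  H\le 2+\log_\Delta(1+N_v/B)=\Oh{\tfrac1\eps\log_B N_v},
\]
because $\Delta\ge B^\eps$. Together with $F\ge B^{1-\eps}$, this turns the costs
$\Oh{H/F}$, $\Oh{H}$, and $\Oh{H+K/B}$ into the claimed bounds, and
Theorem~\ref{thm:main} is proved.

% --------------------------------------------------------------------
\section{Discussion and Open Problems}
% --------------------------------------------------------------------

Two choices keep the proof short. First, a phase ends before any child can become
too small or too large, so a node need not watch its children. This gives both
Lemma~\ref{lem:sizes} and Lemma~\ref{lem:lazy}. Second, the leaf size $R=BH$ pays
for keeping every internal node ever built, and also for a separate descent to
every leaf that a query reads.

Brodal, Rysgaard, and Svenning~\cite{BRS25} also prove worst-case variants of
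Theorem~\ref{thm:main}, using either more internal memory or an additive sorting
term. We have not reproved these. Our bounds are amortized, since a restart
processes a whole subtree at once. Restarts occur at counts known in advance, and
it would be interesting to see whether this leads to a simple deamortization. The
questions in~\cite{BRS25} of matching the bounds in the worst case with $M=2B$,
and of combining buffers with full persistence, are not settled here.

\begin{thebibliography}{99}

\bibitem{AS13}
D.~Achakeev and B.~Seeger.
Efficient bulk updates on multiversion B-trees.
\emph{Proceedings of the VLDB Endowment}, 6(14):1834--1845, 2013.

\bibitem{AV88}
A.~Aggarwal and J.~S. Vitter.
The input/output complexity of sorting and related problems.
\emph{Communications of the ACM}, 31(9):1116--1127, 1988.

\bibitem{Arge03}
L.~Arge.
The buffer tree: A technique for designing batched external data structures.
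\emph{Algorithmica}, 37(1):1--24, 2003.

\bibitem{ADT03}
L.~Arge, A.~Danner, and S.-M. Teh.
I/O-efficient point location using persistent B-trees.
\emph{ACM Journal of Experimental Algorithmics}, 8, 2003.

\bibitem{BM72}
R.~Bayer and E.~M. McCreight.
Organization and maintenance of large ordered indexes.
\emph{Acta Informatica}, 1(3):173--189, 1972.

\bibitem{BGOSW96}
B.~Becker, S.~Gschwind, T.~Ohler, B.~Seeger, and P.~Widmayer.
An asymptotically optimal multiversion B-tree.
\emph{The VLDB Journal}, 5(4):264--275, 1996.

\bibitem{BF03}
G.~S. Brodal and R.~Fagerberg.
Lower bounds for external memory dictionaries.
In \emph{Proc.\ SODA}, pages 546--554, 2003.

\bibitem{BRS25}
G.~S. Brodal, C.~M. Rysgaard, and R.~Svenning.
Buffered partially-persistent external-memory search trees.
In \emph{Proc.\ ESA}, volume 351 of \emph{LIPIcs}, article 82, 2025.
arXiv:2503.08211.

\bibitem{DFIO14}
P.~Davoodi, J.~T. Fineman, J.~Iacono, and \"O.~\"Ozkan.
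Cache-oblivious persistence.
In \emph{Proc.\ ESA}, 2014. arXiv:1402.5492.

\bibitem{DSST89}
J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan.
Making data structures persistent.
\emph{Journal of Computer and System Sciences}, 38(1):86--124, 1989.

\bibitem{Overmars83}
M.~H. Overmars.
\emph{The Design of Dynamic Data Structures}, volume 156 of \emph{LNCS}.
Springer, 1983.

\bibitem{Twigg17}
A.~Twigg.
Persistent cache-oblivious streaming indexes.
arXiv:1707.08186, 2017.

\end{thebibliography}

\end{document}
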